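# A Short Proof that Monotone Stable Functions are Nondeterministic Sequential Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laird describes nondeterministic higher-order programs in two ways: as monotone stable functions between biorders, and as sequential algorithms on ordered concrete data structures. We give a short proof that the two descriptions are isomorphic. Each event of an algorithm is read as an input-output rule. One lemma about these rules gives stability, uniqueness and agreement of the stable orders, and one recursion gives existence.

The published function space needs a correction, because it forbids queries to cells that have been filled only by upward closure. We prove the corrected theorem for all ordered concrete data structures, and show that it contains the published theorem in every case where the published correspondence is a bijection.

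*Keywords:* Sequential algorithms, stable functions, biorders, nondeterminism.

## 1. Introduction

This paper concerns the central result of [La21] (Theorem 6.12 there). For ordered concrete data structures $A$ and $B$, it asserts an isomorphism of biorders

$$D(A\Rightarrow B)\;\cong\;[D(A),D(B)]$$

between nondeterministic sequential algorithms and monotone stable functions. No continuity is assumed, so an algorithm may interact with its argument for transfinitely many steps.

Our proof rests on two observations.

- If $x$ is stably below $y$, anything an algorithm produces on $x$ is already produced from a position inside $y$ (Lemma 3.4). Stability, uniqueness and the comparison of stable orders each follow in a few lines.
- To represent a function it is enough to find one run for each input and output event (Proposition 4.2). That the canonical algorithm of the function is a state then follows with no further argument.

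We thereby dispense with explicit sequentiality, the auxiliary order on total states, the reduction to the total part of a state, and the separate proofs of safety and of correctness for the canonical algorithm.

**A correction.** The theorem is false with the definitions exactly as printed, already for $A=\widehat{\mathbb B}\Rightarrow\widehat{\mathbb B}$ (Example 4.6). States are upward closed, so filling one cell may put values in larger cells, and [La21] then forbids querying those cells. We allow such queries and make no other change. This leaves the function space untouched whenever the printed correspondence is a nontrivial bijection (Proposition 4.5). The Cartesian closure theorem holds exactly as published.

### 1.1 Related Work

**Extensional models.** Stable functions, and their combination with the extensional order, are due to Berry [Be78]. Laird showed that stability forces sequentiality in biorders with a greatest element [La05]. Lemma 4.1 below is a form of his Proposition 6.3 in [La21].

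**Intensional models.** Concrete data structures come from Kahn and Plotkin [KP93], and sequential algorithms from Berry and Curien [BC82]. Recovering an algorithm by feeding errors to a function is an idea of Cartwright, Curien and Felleisen [CF92, Cu92, CCF94]; see also [La07]. The ordered, nondeterministic version was developed in [La09, La15, La21], and our comparisons are with the last of these.

The maps $\mathsf{fun}$ and $\mathsf{strat}$ are Laird's. So is the device of finding where a proof first leaves a state, and our recursion is adapted from his Lemma 6.5. Presenting a function by input-output rules is standard in domain theory. Our contributions are the locality lemma, the organization of the proof around it, and the correction with its exact scope.

### 1.2 Outline of the Paper

Section 2 fixes the definitions. Section 3 embeds algorithms into functions. Section 4 shows that the embedding is onto, which completes the proof, and then examines the printed definition. Section 5, which the main theorem does not use, treats continuity in each order.

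## 2. Ordered Concrete Data Structures

### 2.1 Proofs and States

**Definition 2.1.** An *ordered concrete data structure* (ocds) $A$ consists of posets $C(A)$ of *cells* and $V(A)$ of *values*, a set $E(A)\subseteq C(A)\times V(A)$, and an *enabling* relation ${\vdash}\subseteq(E(A)\cup\{*\})\times C(A)$ such that $(c,v)\vdash c'$ implies $c<c'$. A cell $c$ is *initial* if $*\vdash c$.

Adjoin a new least element $\bullet$ to the values. The *events* of $A$ are the members of $E(A)_\bullet=E(A)\cup(C(A)\times\{\bullet\})$, ordered componentwise. We write ${\uparrow}X$ for the upward closure of a set of events.

**Definition 2.2.** A *proof* is an ordinal sequence of events $(c_\alpha,a_\alpha)_{\alpha\le\kappa}$ in which $c_0$ is initial, $(c_\alpha,a_\alpha)\vdash c_{\alpha+1}$ for $\alpha<\kappa$, and $c_\lambda=\bigvee_{\alpha<\lambda}c_\alpha$ at limits. It is a proof *of* every event above its last one.

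A *state* is an upper set of events that contains a proof of each of its members. It is *total* if it has no event $(c,\bullet)$. The set of states is $D(A)$.

Cells increase strictly along a proof, and the states are exactly the upward closures of unions of proofs.

A cell $d$ is *enabled* in a state $x$ if it is the last cell of a proof whose other events lie in $x$. (For total states, the only case used in defining function spaces, this is the notion of [La21].) Then $x+(d,a)=x\cup{\uparrow}\{(d,a)\}$ is a state for every event $(d,a)$. So is $x+(d,V)=x\cup{\uparrow}(\{d\}\times V)$ whenever $\{d\}\times V\subseteq E(A)$.

**Lemma 2.3.** If $z,w$ are states and $(c,a)\in z\setminus w$, there is $(d,b)\in z\setminus w$ such that $d\le c$ and $d$ is enabled in both $z$ and $w$.

*Proof.* A proof of $(c,a)$ in $z$ cannot lie in the upper set $w$. Take its first event outside $w$. ∎

### 2.2 The Biorder of States

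The *extensional* order on $D(A)$ is inclusion. The *stable* order is

$$x\le_S y\iff y\subseteq x\ \text{ and }\ (c,\bullet)\in x\text{ for every }(c,a)\in x\setminus y .$$

For example, $y+(d,\bullet)\le_S y$. Directly from the definition, a non-empty set $X$ with a stable upper bound has stable meet $\bigcup X$. Thus $D(A)$ is a *biorder*: non-empty stably bounded sets have stable meets, and these are also extensional joins.

A function $f:D(A)\to D(B)$ is *monotone stable* if it preserves both orders and $f(\bigcup X)=\bigcup_{x\in X}f(x)$ for every such $X$. This is the usual meet-preserving form of Berry's condition. These functions form the biorder $[D(A),D(B)]$, in which $f\sqsubseteq g$ means pointwise inclusion and

$$f\le_S g\iff f(x)\le_S g(y)\ \text{ and }\ f(x)=f(y)\cup g(x)\quad\text{whenever }x\le_S y .$$

## 3. Sequential Algorithms as Sets of Rules

We first say which cells of its argument an algorithm may query.

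**Definition 3.1.** Let $d$ be enabled in a total state $w$. Then $d$ is *accessible* if $w$ has no event at $d$. It is *open* if every event of $w$ at $d$ is *inherited*, that is, lies above an event of $w$ at a strictly smaller cell.

A *query rule* assigns to each total state $w$ a set $Q(w)$ of enabled cells that includes all the open ones.

Fix a query rule. The least one, consisting of the open cells, is our correction. In [La21], $Q(w)$ is the set of accessible cells.

**Definition 3.2.** The ocds $A\Rightarrow B$ is given as follows.

- *Cells* are pairs $(w,c)$ of a total state of $A$ and a cell of $B$, ordered componentwise.
- *Values* form the poset $C(A)^{\mathrm{op}}\uplus V(B)$.
- *Events*, besides those with value $\bullet$, are the *queries* $(w,c,d)$ with $d\in Q(w)$ and the *outputs* $(w,c,v)$ with $(c,v)\in E(B)$.
- *Enabling* has three clauses:
  - $*\vdash(\varnothing,c)$ if $*\vdash c$;
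  - $(w,c,d)\vdash(w',c)$ if $w'=w+(d,V)\ne w$ for some $V$;
  - $(w,c,v)\vdash(w,c')$ if $(c,v)\vdash c'$.

A *sequential algorithm* is a state of $A\Rightarrow B$.

The initial cells and the condition $w'\neq w$ are left implicit in [La21]. Suprema of cells are componentwise, and in the first component they are unions.

We read an event $e$ as a rule, with a *position*, an input state and an output event:

| $e$ | $\mathrm{pos}(e)$ | $\mathrm{in}(e)$ | $\mathrm{out}(e)$ |
|---|---|---|---|
| $(w,c,a)$, with $a\in V(B)\cup\{\bullet\}$ | $w$ | $w$ | $(c,a)$ |
| a query $(w,c,d)$ | $w$ | $w+(d,\bullet)$ | $(c,\bullet)$ |

Always $\mathrm{in}(e)\le_S\mathrm{pos}(e)$. Moreover

$$e\le e'\iff \mathrm{pos}(e)\subseteq\mathrm{pos}(e'),\quad \mathrm{in}(e)\subseteq\mathrm{in}(e'),\quad \mathrm{out}(e)\le\mathrm{out}(e').\tag{1}$$

The forward implication is immediate. For the converse, if $e$ queries $d$ then $(d,\bullet)\in\mathrm{in}(e')$, and since positions are total, $e'$ queries some $d'\le d$. If $e$ is not a query, the condition on outputs shows that its value is below that of $e'$.

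The two maps of [La21] now take the form

$$\mathsf{fun}(\sigma)(x)={\uparrow}\{\mathrm{out}(e)\mid e\in\sigma,\ \mathrm{in}(e)\subseteq x\},\qquad \mathsf{strat}(f)=\{e\mid \mathrm{out}(e)\in f(\mathrm{in}(e))\}.$$

### 3.1 From Algorithms to Functions

Let $\sigma$ be a sequential algorithm. Call $e$ a *witness for $(c,a)$ on $x$* if $\mathrm{in}(e)\subseteq x$ and $\mathrm{out}(e)\le(c,a)$. By (1), any event below a witness is a witness. So for each $(c,a)\in\mathsf{fun}(\sigma)(x)$, some proof $(e_\alpha)_{\alpha\le\kappa}$ in $\sigma$ ends in a witness for it on $x$. In the next two lemmas we fix such a proof and write $(w_\alpha,c_\alpha)$ for its cells. Note that $w_\alpha\subseteq x$ and $c_\alpha\le c$.

**Lemma 3.3.** $\mathsf{fun}(\sigma)(x)$ is a state.

*Proof.* It is an upper set. Let $J$ consist of $\kappa$ and the indices of outputs. For $\alpha\in J$ we have $\mathrm{in}(e_\alpha)\subseteq x$, so $\mathrm{out}(e_\alpha)\in\mathsf{fun}(\sigma)(x)$.

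The cell $c_\alpha$ is constant along any stretch of queries, up to and including the next index in $J$. Hence in the sequence $(\mathrm{out}(e_\alpha))_{\alpha\in J}$ the first cell is $c_0$, each successor cell is enabled by the preceding event, and each limit cell is the supremum of the earlier ones. This sequence is a proof of $(c,a)$. ∎

**Lemma 3.4 (Locality).** If $x\le_S y$, every $(c,a)\in\mathsf{fun}(\sigma)(x)$ has a witness $e\in\sigma$ on $x$ with $\mathrm{pos}(e)\subseteq y$.

*Proof.* Since $w_0=\varnothing$ and positions are unions at limits, there is a greatest $\beta$ with $w_\beta\subseteq y$. If $\beta=\kappa$ we are done. Otherwise $e_\beta$ queries a cell $d$, and $w_{\beta+1}$ contains an event $(d,v)\notin y$. This event is in $x$, so $(d,\bullet)\in x$. Thus $\mathrm{in}(e_\beta)\subseteq x$ and $\mathrm{out}(e_\beta)=(c_\beta,\bullet)\le(c,a)$. ∎

### 3.2 Consequences of Locality

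**Proposition 3.5.** The function $f=\mathsf{fun}(\sigma)$ is monotone stable, and $\mathsf{strat}(f)=\sigma$.

*Proof.* Clearly $f$ preserves inclusion. Let $X\neq\varnothing$ have stable upper bound $y$, and let $(c,a)\in f(\bigcup X)\setminus f(y)$. Locality gives a witness $e\in\sigma$ on $\bigcup X$ with $\mathrm{pos}(e)\subseteq y$. As $\mathrm{in}(e)\not\subseteq y$, it queries a cell $d$, and $(d,\bullet)\in x$ for some $x\in X$. Then $\mathrm{in}(e)\subseteq x$, so $(c,\bullet)\in f(x)$. This proves $f(\bigcup X)=\bigcup_{x\in X}f(x)$. For $X=\{x\}$ it also proves $f(x)\le_S f(y)$.

By definition $\sigma\subseteq\mathsf{strat}(f)$. Given $e\in\mathsf{strat}(f)$, apply locality to $\mathrm{in}(e)\le_S\mathrm{pos}(e)$ and the event $\mathrm{out}(e)$. By (1), the resulting witness in $\sigma$ lies below $e$. So $e\in\sigma$. ∎

**Proposition 3.6.** Let $f=\mathsf{fun}(\sigma)$ and $g=\mathsf{fun}(\tau)$. Then $\sigma\subseteq\tau$ iff $f\sqsubseteq g$, and $\sigma\le_S\tau$ iff $f\le_S g$.

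*Proof.* Both $\mathsf{fun}$ and $\mathsf{strat}$ preserve the extensional order, which gives the first claim. For the second we may therefore assume $\tau\subseteq\sigma$ and $g\sqsubseteq f$.

Suppose $\sigma\le_S\tau$. Let $x\le_S y$ and $(c,a)\in f(x)\setminus g(x)$. Locality gives a witness $(w,c',b)\in\sigma$ on $x$ with $w\subseteq y$. It is not in $\tau$, so $(w,c',\bullet)\in\sigma$, and hence $(c,\bullet)\in f(y)\subseteq f(x)$. Thus $f(x)=f(y)\cup g(x)$ and $f(x)\le_S g(x)\le_S g(y)$.

Suppose $f\le_S g$. Let $e=(w,c,b)\in\sigma\setminus\tau$ and $x=\mathrm{in}(e)\le_S w$. By Proposition 3.5, $\mathrm{out}(e)\in f(x)\setminus g(x)$. Since $f(x)=f(w)\cup g(x)$ and $g(w)\subseteq g(x)$, it lies in $f(w)\setminus g(w)$. Now $f(w)\le_S g(w)$ gives $(c,\bullet)\in f(w)$, that is, $(w,c,\bullet)\in\sigma$. ∎

## 4. Every Stable Function is Sequential

Stability tells us which cell to query next.

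**Lemma 4.1.** Let $f$ be monotone stable and $(c,a)\in f(z)\setminus f(w)$. There is $(d,b)\in z\setminus w$ such that $d$ is enabled in $w$ and $(c,\bullet)\in f(w+(d,\bullet))$.

*Proof.* Let $T$ be the set of cells enabled in $w$ at which $z\setminus w$ has an event. The set $X=\{w\}\cup\{w+(d,\bullet)\mid d\in T\}$ is stably bounded by $w$, and $z\subseteq\bigcup X$ by Lemma 2.3. So $(c,a)\in f(w+(d,\bullet))$ for some $d\in T$. This state is stably below $f(w)$, so it also contains $(c,\bullet)$. ∎

### 4.1 From Functions to Algorithms

**Proposition 4.2.** Every monotone stable $f:D(A)\to D(B)$ equals $\mathsf{fun}(\sigma)$ for some sequential algorithm $\sigma$.

*Proof.* By (1), $\mathsf{strat}(f)$ is an upper set. Let $\sigma$ be the upward closure of the union of all proofs contained in it. Then $\sigma$ is a state and $\sigma\subseteq\mathsf{strat}(f)$, so $\mathsf{fun}(\sigma)\sqsubseteq f$.

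For the reverse inclusion, fix $z\in D(A)$ and a proof $P=(c_\beta,a_\beta)_{\beta\le\kappa}$ in $f(z)$. It suffices to build a proof in $\mathsf{strat}(f)$ that ends in a witness for $(c_\kappa,a_\kappa)$ on $z$.

We choose its events recursively, starting at the cell $(\varnothing,c_0)$. The current cell always has the form $(w,c_\beta)$, where $w$ is the upward closure of the events of $z$ at the cells queried so far.

1. If $(c_\beta,a_\beta)\in f(w)$, choose $(w,c_\beta,a_\beta)$. Stop if $\beta=\kappa$. Otherwise move to $(w,c_{\beta+1})$.
2. If not, take $(d,b)\in z\setminus w$ from Lemma 4.1 and choose the query $(w,c_\beta,d)$. Stop if $(d,\bullet)\in z$. Otherwise move to $(w+(d,V),c_\beta)$, where $V=\{v\mid(d,v)\in z\}$.

The query in step 2 is permitted. Since $(d,b)\notin w$, the cell $d$ has not been queried before. So every event of $w$ at $d$ is inherited, and $d$ is open. If we do not stop, then $b\in V$ and the position grows strictly.

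At a limit stage, move to the supremum of the earlier cells. It exists and has the required form: its components are the union of the earlier positions and $c_\gamma$, where $\gamma$ is the supremum of the indices $\beta$ used so far.

Cells increase strictly, so the recursion stops, and the chosen events form a proof in $\mathsf{strat}(f)$. Its last event is the desired witness. In step 1 this is because $w\subseteq z$. In step 2 it is because $w+(d,\bullet)\subseteq z$ and $(c_\beta,\bullet)\le(c_\kappa,a_\kappa)$. ∎

By Propositions 3.5 and 4.2, $\mathsf{fun}$ is a bijection with inverse $\mathsf{strat}$. By Proposition 3.6 both maps preserve both orders, and so they preserve stable meets. We have proved:

**Theorem 4.3.** For all ocds $A,B$ and every query rule,

$$\mathsf{fun}:D(A\Rightarrow B)\longrightarrow[D(A),D(B)]$$

is an isomorphism in the category of biorders and monotone stable functions. Each monotone stable $f$ is computed by exactly one sequential algorithm, namely $\mathsf{strat}(f)$.

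**Corollary 4.4.** The category of ocds and monotone stable functions is Cartesian closed.

*Proof.* We use the standard fact, going back to Berry, that biorders and monotone stable functions form a Cartesian closed category with internal hom $[-,-]$ (see [La21, §2.1]). The functor $D$ into this category is full and faithful. It sends disjoint unions to products, because a proof stays within one component. By Theorem 4.3 its image is closed under internal homs, up to isomorphism. ∎

### 4.2 Accessible Cells

Section 3 used only that queried cells are enabled. So $\mathsf{fun}$ is still an embedding when $Q(w)$ is the set of accessible cells, as in [La21]. We can say exactly when it is onto. If $B$ has no initial cell, both sides are singletons, so we set that case aside.

**Proposition 4.5.** Let $B$ have an initial cell $o$, and allow queries only to accessible cells. Then $\mathsf{fun}$ is onto if and only if every open cell of every total state of $A$ is accessible.

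*Proof.* If the condition holds, the accessible cells form a query rule and Theorem 4.3 applies.

Otherwise some total state $w$ enables a cell $d$ and contains events $e_0=(d_0,v_0)\le(d,v)$ with $d_0<d$. Define

$$f(x)=\begin{cases}{\uparrow}\{(o,\bullet)\}&\text{if } e_0\in x\text{ and }(d,\bullet)\in x,\\ \varnothing&\text{otherwise.}\end{cases}$$

This function preserves both orders. To see that it is stable, let $X$ be bounded by $y$, with both events in $\bigcup X$. If $e_0\in y$, any member of $X$ containing $(d,\bullet)$ contains both. If $e_0\notin y$, any member containing $e_0$ contains $(d_0,\bullet)$, and hence both.

Suppose $f=\mathsf{fun}(\sigma)$, and let $e\in\sigma$ be a witness for $(o,\bullet)$ on $w+(d,\bullet)$. Then $f(\mathrm{in}(e))\ne\varnothing$, so

$$\{e_0,(d,\bullet)\}\subseteq\mathrm{in}(e)\subseteq w+(d,\bullet).$$

Since $w$ and $\mathrm{pos}(e)$ are total, $e$ must query $d$ itself. Since $d_0<d$, we have $e_0\in\mathrm{pos}(e)$, and therefore $(d,v)\in\mathrm{pos}(e)$. So $d$ is not accessible there, a contradiction. ∎

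**Example 4.6.** Let $\widehat{\mathbb B}$ have one initial cell $c$, with incomparable values $\mathsf{tt}$ and $\mathsf{ff}$, and let $A=\widehat{\mathbb B}\Rightarrow\widehat{\mathbb B}$. The query $(\varnothing,c,c)$ and the output $(\varnothing,c,\mathsf{tt})$ generate a total state of $A$. The cell $(\{(c,\mathsf{tt})\},c)$ is enabled by the first and inherits a value from the second, so it is open but not accessible.

With the printed definition, $D(A\Rightarrow\widehat{\mathbb B})$ therefore has fewer elements than the finite set $[D(A),D(\widehat{\mathbb B})]$, and no isomorphism exists. The missing function is an ordinary program: it runs its argument on the empty state and, on receiving $\mathsf{tt}$, runs it again on $\mathsf{tt}$.

## 5. Continuity

Laird supplements the theorem with conditions for continuity in each order [La21, §6.2]. We recover the extensional one and give a replacement for the stable one.

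### 5.1 Extensional Continuity

Allow only finite proofs in the definitions of state and enabled cell, and write $D^*(A)$ for the resulting biorder. Let $A\Rightarrow^*B$ be the function space whose positions are the total states generated by finitely many events.

**Proposition 5.1.** $\mathsf{fun}$ is an isomorphism from $D^*(A\Rightarrow^*B)$ onto the biorder of monotone stable functions $D^*(A)\to D^*(B)$ that preserve directed unions.

*Proof.* Each $\mathrm{in}(e)$ is finitely generated, so $\mathsf{fun}(\sigma)$ preserves directed unions. The proof of Theorem 4.3 is unchanged, except that the recursion in Proposition 4.2 must now be finite.

Since $P$ is finite and $f$ is continuous, we may assume $z={\uparrow}G$, where $G$ is a finite union of finite proofs. Using these proofs in Lemma 2.3, we may take the event $(d,b)$ of Lemma 4.1 in $G$. Run the recursion with $G$ in place of $z$ in step 2 and in the description of $w$. No cell is queried twice, so there are at most $|P|+|G|$ steps. ∎

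### 5.2 Stable Continuity

Laird's condition, stated for finite-branching states, counts all the values in a cell. For arbitrary ocds one must count generators instead. To see this, let $A$ have no values, and infinitely many incomparable initial cells $d_i$ below one initial cell $d$. The test for $(d,\bullet)$ is stably continuous, yet its algorithm queries every $d_i$ at once.

We give a criterion on the full biorders $D(A)$ and $D(B)$, taking $Q(w)$ to be the set of all enabled cells.

**Lemma 5.2.** Every state is stably below a total state. If $\Delta\neq\varnothing$ has stable upper bound $t$, its stable supremum is

$$s=t\cup{\uparrow}\{(d,\bullet)\in\textstyle\bigcap\Delta\mid d\text{ is enabled in }t\}.$$

*Proof.* Given a state $y$, the set $\{(c,v)\in y\mid(c,\bullet)\notin y\}$ contains every proof in $y$ of each of its members. Its upward closure is a total state stably above $y$.

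For the second claim, $t\subseteq s\subseteq x$ for all $x\in\Delta$, so $s$ is a stable upper bound. Let $y$ be another. If an event $(d,b)$ belongs to exactly one of $t$ and $y$, then $(d,\bullet)\in\bigcap\Delta$. By Lemma 2.3, it follows that $(c,\bullet)\in s$ whenever $(c,a)$ belongs to exactly one of $t$ and $y$. Hence $s\le_S y$. ∎

**Proposition 5.3.** The function $f=\mathsf{fun}(\sigma)$ preserves all existing suprema of stably directed sets if and only if the following holds. Whenever $t$ is total, $c$ is enabled in $f(t)$ and $(t,c,\bullet)\notin\sigma$, the set $I=\{d\in C(A)\mid(t,c,d)\in\sigma\}$ has a finite cofinal subset.

*Proof.* Let $\Delta$ be stably directed, with supremum $s\le_S t$ and $t$ total. By Lemma 5.2, $f$ preserves this supremum iff $(c,\bullet)\in f(s)$ for each $c$ enabled in $f(t)$ such that $(c,\bullet)\in\bigcap_{x\in\Delta}f(x)$. This is automatic when $(t,c,\bullet)\in\sigma$. Otherwise locality and upward closure give, for $x\le_S t$,

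$$(c,\bullet)\in f(x)\iff(d,\bullet)\in x\text{ for some }d\in I.\tag{2}$$

Suppose $F\subseteq I$ is finite and cofinal, and $(c,\bullet)\in f(x)$ for all $x\in\Delta$. Each $x\in\Delta$ contains $(d,\bullet)$ for some $d\in F$, and by directedness one $d$ serves for all of them. Then $(d,\bullet)\in s$, so $(c,\bullet)\in f(s)$.

Conversely, suppose the condition fails at $(t,c)$. For finite $F\subseteq I$ put

$$x_F=t\cup{\uparrow}\{(d,\bullet)\mid d\in I\text{ is below no member of }F\}.$$

These states form a stably directed set below $t$, and $(c,\bullet)\in f(x_F)$ for every $F$. But $(d,\bullet)\notin x_{\{d\}}$ for each $d\in I$. By (2), their supremum $s$ has $(c,\bullet)\notin f(s)$. ∎

### 5.3 Further Directions

We have not recovered the version of stable continuity in [La21] for finite-branching states, which needs an extra hypothesis by the example above. It would be useful to find one that is preserved by function spaces. It would also be interesting to know whether the freedom to choose a query rule helps in finding a linear decomposition of the model.
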